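\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ep}{\epsilon}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\ser}[1]{\bbZ\langle\langle #1\rangle\rangle}
\newcommand{\wt}{\operatorname{wt}}

\title{Rationality in generalized factor order,\\ one forbidden word at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a finite poset and let $u$ be a word over $P$. Kitaev, Liese,
Remmel, and Sagan proved that the sum $F(u)$ of all words above $u$ in
generalized factor order is a rational series in noncommuting variables.
They built an automaton and appealed to the general theorem relating
automata to rational series. We give a short proof from the definition of
rationality which uses no automaton, matrix, or system of equations.
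Starting from the sum of all words, we forbid factors one at a time, and
each step amounts to solving one linear equation in one unknown. The
rationality theorems for compositions and for other infinite posets follow
by substitution.
\end{abstract}

\section{Introduction and definitions}

Given a set $P$, write $P^*$ for the set of words with letters in $P$ and
$P^\ell$ for those of length $\ell$. The length of $w$ is $|w|$ and the
empty word is $\ep$. If $w=yvz$, then $v$ is a {\it factor\/} of $w$, and
we also say that $w$ {\it contains\/} $v$.

When $P$ is a poset, {\it generalized factor order\/} on $P^*$ declares
$u_1\ldots u_\ell\le w$ if $w$ has a factor $v_1\ldots v_\ell$ with
$u_i\le v_i$ for every $i$. For instance, over the chain $\bbP$ of positive
integers we have $213\le 13251$, because of the factor $325$.

Let $\ser{P}$ be the ring of formal, possibly infinite, integer linear
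combinations of words, multiplied by concatenation. The {\it star\/} of a
series $f$ without constant term is
$$
f^*=\ep+f+f^2+\cdots=(\ep-f)^{-1}.
$$
The {\it rational\/} series form the smallest subring which contains $\ep$
and the letters and is closed under star. In particular, if $f$ is rational
with constant term $1$, then $f^{-1}=(\ep-f)^*$ is rational. We let $P$
also denote the sum of all letters, so that the sum of all words is
$(\ep-P)^{-1}$.

For $u\in P^*$, put
$$
F(u)=\sum_{w\ge u}w \qquad\mbox{and}\qquad A(u)=\sum_{w\not\ge u}w,
$$
and let $S(u)$ be the sum of those $w\ge u$ which have no proper prefix
$w'\ge u$. Our subject is the following result of Kitaev, Liese, Remmel,
and Sagan~\cite[Theorems 1.1 and 2.3]{klrs}.

\begin{thm}
\label{main}
For every finite poset $P$ and every $u\in P^*$, the series $F(u)$, $S(u)$,
and $A(u)$ are rational.
\end{thm}

When $u=\ep$ the three series are $(\ep-P)^{-1}$, $\ep$, and $0$. So we
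assume throughout that $\ell=|u|\ge1$.

The difficulty is one of multiple counting. If $U$ is the sum of the words
of length $\ell$ above $u$, then $(\ep-P)^{-1}U(\ep-P)^{-1}$ is rational
and involves the same words as $F(u)$, but it counts each of them once for
every such factor. The remedy in~\cite{klrs} is a deterministic automaton,
followed by the theorem that the language of such a machine has a rational
series; see~\cite{br,sch}. Other standard tools are the correlation
equations of Guibas and Odlyzko~\cite{go} and the cluster method of Goulden
and Jackson~\cite{gj}, which Pantone and Vatter~\cite{pv} applied to
generalized factor order. Each of these routes first translates the problem
into a graph or a linear system, and then needs a separate elimination
argument to produce a rational expression.

In Section~\ref{ff} we replace both stages by one induction on the number of
forbidden factors. Its only device is to cut a word after the last
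occurrence of a given factor. That device is classical. It is the last exit
decomposition for taboo probabilities of Markov chains~\cite{chu}, and
R\'egnier and Szpankowski~\cite{rs} use it to study the occurrences of one
word. The effect of forbidding one additional word was studied by
Lind~\cite{lin} in symbolic dynamics. Our contribution is the observation
that, with a suitable induction hypothesis, this cut is the entire proof of
Theorem~\ref{main}.

In Section~\ref{pos} we deduce the rationality theorems of~\cite{klrs} for
weight generating functions. The last section compares our argument with
the earlier ones. No result from the literature is used in any proof.

\section{Forbidding factors}
\label{ff}

Let $B\subseteq P^\ell$, and call a word {\it $B$-free\/} if it has no
factor in $B$. For words $p$ and $q$, define
$$
[p,q]_B=\mbox{the sum of all $w\in P^*$ such that $pw$ is $B$-free and
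ends in $q$.}
$$
The suffix $q$ is allowed to overlap $p$, and every word ends in $\ep$. The
next proof is followed by a worked example.

\begin{thm}
\label{free}
If $P$ is finite and $B\subseteq P^\ell$, then $[p,q]_B$ is rational for
all words $p,q$ of length at most $\ell$.
\end{thm}

\begin{proof}
We induct on $|B|$. The series $[p,q]_\emptyset$ is $(\ep-P)^{-1}q$ plus
finitely many words shorter than $q$, so it is rational.

Suppose the theorem holds for $B$, and let $B'=B\cup\{v\}$ where
$v\in P^\ell-B$. Then $[p,q]_B-[p,q]_{B'}$ is the sum of all $w$ such that
$pw$ is $B$-free, ends in $q$, and contains $v$. Cut $pw$ just after its
last occurrence of $v$. Since $|p|\le\ell$, the cut does not fall inside
$p$, and so it factors $w$ as $yz$. Whenever $py$ ends in $v$, each factor
of $pyz$ of length at most $\ell$ lies within the prefix $py$ or within the
suffix $vz$. Hence the pairs $(y,z)$ which arise are exactly those such that
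\begin{enumerate}
\item[(a)] $py$ is $B$-free and ends in $v$, and
\item[(b)] $vz$ is $B$-free, ends in $q$, and contains $v$ only as a prefix.
\end{enumerate}
Writing $R$ for the sum of all $z$ satisfying (b), we obtain
\begin{equation}
\label{cut}
[p,q]_B-[p,q]_{B'}=[p,v]_B\,R.
\end{equation}

The series $R$ does not depend on $p$, so we can find it by taking $p=v$.
Since $[v,q]_{B'}=0$, this gives $[v,q]_B=[v,v]_B\,R$. Also $v$ is
$B$-free, so $[v,v]_B$ has constant term $1$ and is invertible. Therefore
\begin{equation}
\label{step}
[p,q]_{B'}=[p,q]_B-[p,v]_B\,[v,v]_B^{-1}\,[v,q]_B,
\end{equation}
and the right side is rational by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $B=\{v\in P^\ell : v\ge u\}$. Then $A(u)=[\ep,\ep]_B$ is rational, and
hence so is $F(u)=(\ep-P)^{-1}-A(u)$. Splitting each $w\ge u$ after its
shortest prefix above $u$ gives $F(u)=S(u)(\ep-P)^{-1}$. So
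$S(u)=F(u)(\ep-P)$ is rational too.
\end{proof}

To illustrate, let $P$ be the chain $a<b$ and let $u=ab$, so that we must
forbid $ab$ and $bb$. Write $G=(\ep-a-b)^{-1}$. Before anything is
forbidden we have
$$
[\ep,\ep]_\emptyset=[ab,\ep]_\emptyset=G,\qquad
[\ep,ab]_\emptyset=Gab,\qquad
[ab,ab]_\emptyset=\ep+Gab.
$$
So for $C=\{ab\}$, equation~\eqref{step} yields
$$
[\ep,\ep]_C=G-Gab\,(\ep+Gab)^{-1}G=(\ep-a-b+ab)^{-1}=b^*a^*.
$$
In the same way, or by inspection, $[\ep,bb]_C=b^*bb$, $[bb,bb]_C=b^*$, and
$[bb,\ep]_C=b^*a^*$. Forbidding $bb$ as well gives
$$
A(ab)=b^*a^*-b^*bb\,(b^*)^{-1}\,b^*a^*=(\ep+b)a^*.
$$
As expected, these are the words with no $b$ after the first position. It
follows that $S(ab)=\ep-A(ab)(\ep-a-b)=(a+b)a^*b$.

\section{Infinite posets and the positive integers}
\label{pos}

Now let $P$ be any poset and let $u=u_1\ldots u_\ell\in P^*$. All that
matters about a letter $a$ is its {\it type\/}
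$$
\tau(a)=\{i\ :\ u_i\le a\}.
$$
Types belong to the finite poset $Q$ of subsets of $\{1,\ldots,\ell\}$
ordered by inclusion. For $T\in Q$, let $P_T\in\ser{P}$ be the sum of all
letters of type $T$.

\begin{thm}
\label{types}
For any poset $P$, each of $F(u)$, $S(u)$, and $A(u)$ is obtained from
$\ep$ and the series $P_T$ by finitely many ring operations and stars.
\end{thm}

\begin{proof}
Apply $\tau$ to words letter by letter, and consider the word
$\hat u=\{1\}\{2\}\ldots\{\ell\}$ in $Q^*$. Since $u_i\le a$ exactly when
$\{i\}\subseteq\tau(a)$, we have
$$
w\ge u\iff \tau(w)\ge\hat u.
$$
The substitution $T\mapsto P_T$ defines a ring homomorphism
$\ser{Q}\to\ser{P}$ which commutes with star. It sends each word over $Q$
to the sum of its preimages under $\tau$. So it carries $F(\hat u)$,
$S(\hat u)$, and $A(\hat u)$ to $F(u)$, $S(u)$, and $A(u)$. The first three
series are rational by Theorem~\ref{main}, and the result follows.
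\end{proof}

Give each letter a {\it weight\/} $\wt(a)\in\bbZ[[x_1,\ldots,x_m]]$, where
the variables commute, and let the weight of a word be the product of the
weights of its letters. For weight generating functions to make sense, we
require that each monomial appear in $\wt(w)$ for only finitely many words
$w$. Then $\wt$ extends to a ring homomorphism on $\ser{P}$, and so
$\wt(f^*)=1/(1-\wt(f))$. Applying it to Theorem~\ref{types} gives the next
result.

\begin{cor}
\label{weights}
If $\wt(P_T)$ is a rational function for every $T\in Q$, then the weights
of $F(u)$, $S(u)$, and $A(u)$ are rational functions. \qed
\end{cor}

This recovers~\cite[Theorem 8.2]{klrs}. There the total weight of the
letters which are above every letter of one subword of $u$, and above no
letter of another, is assumed to be rational for all pairs of subwords. The
$P_T$ correspond to complementary pairs.

For $P=\bbP$ one takes $\wt(n)=tx^n$ and denotes the three weights by
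$F(u;t,x)$, $S(u;t,x)$, and $A(u;t,x)$. We then
obtain~\cite[Theorem 3.2]{klrs}.

\begin{cor}
For every $u\in\bbP^*$, the series $F(u;t,x)$, $S(u;t,x)$, and $A(u;t,x)$
are rational functions of $t$ and $x$.
\end{cor}

\begin{proof}
Let $k$ be the largest letter of $u$. The letters of type
$\{1,\ldots,\ell\}$ are the integers $n\ge k$, with total weight
$tx^k/(1-x)$. Only finitely many letters remain, so every other $\wt(P_T)$
is a polynomial. Now use Corollary~\ref{weights}.
\end{proof}

For example, when $u=12$ the letter $1$ plays the role of $a$ in the
example of Section~\ref{ff}, and all larger letters play the role of $b$.
Substituting $a=tx$ and $b=tx^2/(1-x)$ into $(a+b)a^*b$ gives
$$
S(12;t,x)=\frac{t^2x^3}{(1-x)^2(1-tx)},
$$
in agreement with~\cite[Table 2]{klrs}.

\section{Comments and an open question}

\subsection{Comparison with automata}

The shortest earlier proof of Theorem~\ref{main} known to us is the
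textbook variant of the one in~\cite{klrs}, in which the automaton just
remembers the last $\ell-1$ letters. One defines the machine, matches words
with paths, and then proves or quotes the rationality of sums over paths in
a finite digraph. Cramer's rule is not available for the last step because
the variables do not commute. It takes an induction of its own, either by
inverting block matrices as in~\cite{br} or by the recursion of McNaughton
and Yamada~\cite{my}.

Equation~\eqref{step} is a Schur complement, and so is a close relative of
both of these. But the recursion in~\cite{my} begins with no intermediate
state allowed and admits the states one by one, so it needs a machine to
start from. Ours runs in the opposite direction. It begins with every word
allowed, where the answer is evident, and it never has to examine the words
of length $\ell$ which stay allowed. In fact, to compute $A(u)$
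from~\eqref{step} one only needs $p,q\in B\cup\{\ep\}$, where $B$ is the
set of words of length $\ell$ above $u$. The resulting expression takes the
star of at most $|B|+1$ different series.

Although we have had no use for them, the automata whose existence is
asserted in~\cite[Theorem 2.2]{klrs} for arbitrary $P$ are easily described
using types. Take as states the words over $Q$ of length less than $\ell$,
with $\ep$ initial, together with one more state $\omega$. From a state
$p\neq\omega$, the letter $a$ leads to $\omega$ if $p\,\tau(a)\ge\hat u$,
and otherwise to the longest suffix of $p\,\tau(a)$ of length less than
$\ell$. Thus $\omega$ is reached at the first moment when the word read is
above $u$. The paths from $\ep$ to $\omega$ spell the words of $S(u)$, and
the other paths from $\ep$ spell those of $A(u)$. If a loop is added at
$\omega$ for each letter, the paths to $\omega$ spell the words of $F(u)$.

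\subsection{Comparison with correlations and clusters}

The methods of~\cite{go} and~\cite{gj} also involve only the forbidden
words. They lead to a linear system with an unknown for each such word,
which must then be solved. Gessel~\cite{ges} proves the cluster theorem in
noncommuting variables. It expresses $A(u)$ in terms of a cluster series,
whose rationality would still have to be established.

The first step of our induction contains the familiar formula for a single
word. Let $P$ be a finite antichain, so that only $u$ is forbidden, and let
$c$ be the sum of all $w$ such that $|w|<\ell$ and $uw$ ends in $u$. Then
$[u,u]_\emptyset=(\ep-P)^{-1}u+c$, and~\eqref{step} gives
$$
F(u)=(\ep-P)^{-1}\,u\,\bigl(u+(\ep-P)c\bigr)^{-1}.
$$
This is the noncommutative form of the autocorrelation formula of Guibas
and Odlyzko~\cite{go}.

\subsection{Nested stars}

Each use of~\eqref{step} can place a new star on top of the earlier ones.
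{\bf Is there a constant $h$ such that, for every finite poset $P$ and every
$u\in P^*$, the series $F(u)$ has a rational expression over $\bbZ$ with
stars nested at most $h$ deep?} The last display shows that $h=1$ suffices
when $P$ is an antichain.

\end{document}
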